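\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conc}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}

\title[Total paracompactness and the Menger property]
{A totally paracompact Lindel\"of space without the Menger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
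In 1973 Curtis proved that every base of a regular Menger space contains a
locally finite cover, and asked whether every Lindel\"of space with this
property is Menger. We show that the answer is negative if
$\mathfrak d=\omega_1$, and in particular under CH. Our counterexample is
first countable and hereditarily Lindel\"of, and for such spaces the answer
is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{totally paracompact} if each of its open bases
contains a locally finite cover. (All spaces in this article are Hausdorff.)
The notion was introduced by Ford \cite{For63} for the needs of dimension
theory. It is much more restrictive than paracompactness: the Baire space
$\w^\w$ already fails to have it \cite{CMMN59}. A space $X$ is \emph{Menger}
if, given open covers $\U_0,\U_1,\ldots$ of $X$, one can select finitely many
members of each $\U_n$ in such a way that the selected sets together cover
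$X$. This is Hurewicz's reformulation \cite{Hur25} of a condition which
Menger \cite{Men24} had imposed on the bases of a metric space. Menger spaces
are Lindel\"of, they include all $\sigma$-compact spaces, and their
continuous images are Menger. The standard Lindel\"of space which is not
Menger is again $\w^\w$.

Curtis \cite{Cur73} proved that regular Menger spaces are totally
paracompact, and asked about the converse:
\begin{quote}
\emph{Is every totally paracompact Lindel\"of space Menger?}
\end{quote}
An affirmative answer would describe the Menger property of regular spaces in
terms of bases, as in Menger's original definition, but with no reference to
a metric.

The earlier results on this question are all affirmative. The metrizable case
was settled by Lelek, see \cite{Lel68,Lel69}. Total paracompactness of
generalized ordered spaces on the real line was analyzed by Balogh and
Bennett \cite{BalBen87}, and Sakai \cite{Sak09} answered the question for
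generalized ordered spaces on arbitrary sets of reals. Recently Bonanzinga,
Giacopello, and Szewczak proved that every totally paracompact space with a
dense $\sigma$-compact subset is Menger \cite[Theorem~2.1]{BGS26}. They
obtained the same conclusion for totally paracompact Lindel\"of spaces with a
separable Cantor--Bendixson derivative, which covers the previously known
cases, and they restated the general question as
\cite[Problem~1.2]{BGS26}. The Lindel\"of spaces recently constructed by
Tsaban \cite{Tsa26} to solve the $D$-space problem are not counterexamples,
because totally paracompact spaces are $D$-spaces, see
\cite[Section~5]{BGS26}.

For $f,g\in\w^\w$ we write $f\leq g$ if $f(i)\leq g(i)$ for all $i$. We write
$f\leq^* g$ (respectively $f<^*g$) if $f(i)\leq g(i)$ (respectively
$f(i)<g(i)$) for almost all $i$, that is, for all but finitely many. The least
sizes of an unbounded and of a cofinal subset of $\la\w^\w,\leq^*\ra$ are
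denoted by $\bb$ and $\dd$. A \emph{scale} is a $<^*$-increasing sequence
$\la h_\alpha:\alpha<\bb\ra$ of strictly increasing functions which is cofinal
in $\la\w^\w,\leq^*\ra$. Borrowing the term used for towers in
\cite{BorCho15}, we call a scale \emph{Suslin} if every uncountable
$A\subset\bb$ contains $\alpha<\beta$ with $h_\alpha\leq h_\beta$.

Our main result shows that the implication proposed by Curtis cannot be
proved in ZFC. For instance, it is false under CH.

\begin{theorem}\label{main}
Suppose that $\dd=\w_1$ or, more generally, that there is a Suslin scale.
Then there is a zero-dimensional, first countable, hereditarily Lindel\"of
space $X$ which is totally paracompact and admits a continuous map onto
$\w^\w$. In particular, $X$ is not Menger.
\end{theorem}

If $\dd=\w_1$, then our space is a union of $\w_1$ compact metrizable
subspaces. It is well known that a Lindel\"of union of fewer than $\dd$
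compact sets is Menger. Thus a counterexample which is a union of $\w_1$
compact sets exists if and only if $\dd=\w_1$.

Suslin scales may also exist when $\bb$ is large. On the other hand,
Theorem~\ref{main} cannot be proved without a set-theoretic hypothesis, as one
sees by combining \cite{BGS26} with a theorem of Szentmikl\'ossy \cite{Sze80}.

\begin{corollary}\label{indep}
The assertion that every first countable, hereditarily Lindel\"of, totally
paracompact space is Menger is independent of ZFC. It follows from
$\mathrm{MA}(\w_1)$ and fails if $\dd=\w_1$. Its failure is also consistent
with Martin's Axiom for $\sigma$-centered posets and an arbitrarily large
continuum.
\end{corollary}

We do not know whether ZFC alone yields a counterexample to Curtis's
question. By Corollary~\ref{indep}, no such construction can always produce a
space which is both first countable and hereditarily Lindel\"of.

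Our space is a modification of the $L$-space of Todor\v{c}evi\'c
\cite{Tod89}, in which the topology of an unbounded $<^*$-chain is refined by
declaring the cones $\{g:g\geq f\}$ open. We replace each member of the chain
by the $\sigma$-compact set of all functions lying eventually between two
widely separated bounds, and we use only the cones over the lower bounds. The
lower bounds are responsible for local finiteness. The distance between the
bounds allows us to cover a final segment of $\w$ by a chain of overlapping
intervals, which is the main step in Lemma~\ref{key}.

The facts about cardinal characteristics that we need can be found in
\cite{Bla10}. Forcing is used only in Section~\ref{sec:indep}.

\section{Proof of Theorem~\ref{main}}

We start with the hypothesis of the theorem. The next lemma is due to
Todor\v{c}evi\'c \cite{Tod89}, and we recall its short proof.

\begin{lemma}\label{tod}
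If $\dd=\w_1$, then there is a Suslin scale.
\end{lemma}

\begin{proof}
Since $\bb=\dd=\w_1$, there is a scale $\la h_\alpha:\alpha<\w_1\ra$. Let
$A\subset\w_1$ be uncountable. Choose a countable $D\subset A$ such that
$\{h_\alpha:\alpha\in D\}$ is dense in $\{h_\alpha:\alpha\in A\}$ in the
product topology, and a countable ordinal $\gamma>\sup D$. There are $n\in\w$
and an uncountable $A'\subset A\setminus\gamma$ such that all $h_\beta$,
$\beta\in A'$, have the same restriction to $n$ and satisfy
$h_\beta(i)\geq h_\gamma(i)$ for $i\geq n$.

The family $\{h_\beta:\beta\in A'\}$ is unbounded, so there is a least $m$ for
which $\{h_\beta(m):\beta\in A'\}$ is infinite. Then $m\geq n$, and for some
$t\in\w^m$ the set $\{h_\beta(m):\beta\in A',\ t\subset h_\beta\}$ is
infinite. Pick $\alpha\in D$ with $t\subset h_\alpha$, then $k\geq m$ such
that $h_\alpha(i)\leq h_\gamma(i)$ for all $i\geq k$, and finally
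$\beta\in A'$ with $t\subset h_\beta$ and $h_\beta(m)\geq h_\alpha(k)$. We have
$\alpha<\beta$. The functions $h_\alpha$ and $h_\beta$ agree below $m$. For
$m\leq i<k$ we have $h_\alpha(i)\leq h_\alpha(k)\leq h_\beta(m)\leq
h_\beta(i)$, and for $i\geq k$ we have $h_\alpha(i)\leq h_\gamma(i)\leq
h_\beta(i)$. Thus $h_\alpha\leq h_\beta$.
\end{proof}

In the rest of this section we assume that there is a Suslin scale. It
provides the lower and upper bounds mentioned in the introduction.

\begin{lemma}\label{bounds}
There are functions $l_\alpha,u_\alpha\in\w^\w$, $\alpha<\bb$, with the
following properties.
\begin{enumerate}
\item[(S1)] $l_\alpha(i)<u_\alpha(i)<l_\alpha(i+1)$ for all $\alpha$ and $i$,
and $u_\alpha<^*l_\beta$ whenever $\alpha<\beta$.
\item[(S2)] For every $g\in\w^\w$ there is $\delta<\bb$ such that for each
$\alpha\geq\delta$ the inequalities
\[
g(i)<l_\alpha(i),\qquad g(l_\alpha(i))<u_\alpha(i),\qquad
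g(u_\alpha(i))<l_\alpha(i+1)
\]
hold for almost all $i$.
\item[(S3)] Every uncountable $A\subset\bb$ contains $\alpha<\beta$ with
$l_\alpha\leq l_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la h_\alpha:\alpha<\bb\ra$ be a Suslin scale. Put $e_\alpha(0)=0$ and
$e_\alpha(j+1)=h_\alpha(e_\alpha(j))+1$, and let $l_\alpha(i)=e_\alpha(2i)$
and $u_\alpha(i)=e_\alpha(2i+1)$. Each $e_\alpha$ is strictly increasing,
which is the first half of (S1). An induction on $j$ shows that
$h_\alpha\leq h_\beta$ implies $e_\alpha\leq e_\beta$, and (S3) follows.

Suppose that $g\leq^*h_\alpha$. Then $g(e_\alpha(j))<e_\alpha(j+1)$ for almost
all $j$. Also $g<^*l_\alpha$, because
$l_\alpha(i)\geq e_\alpha(i+1)>h_\alpha(i)$ for $i\geq1$. This proves (S2). In
particular, for every $\alpha$ we have $u_\alpha<^*l_\beta$ for all
sufficiently large $\beta$. Since $\bb$ is regular, the second half of (S1)
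holds after passing to a cofinal subsequence, and this does not affect (S2) or
(S3).
\end{proof}

Fix such functions and set
\[
X_\alpha=\{x\in\w^\w:l_\alpha\leq^*x\leq^*u_\alpha\},\qquad
X=\bigcup_{\alpha<\bb}X_\alpha .
\]
The sets $X_\alpha$ are pairwise disjoint by (S1). For $s\in\w^{<\w}$ and
$\alpha<\bb$ let $[s]=\{x\in X:s\subset x\}$ and
\[
[s,\alpha]=\{x\in[s]:x(i)\geq l_\alpha(i)\text{ for all }i\geq|s|\}.
\]
We equip $X$ with the topology generated by the sets $[s,\alpha]$, which we
call \emph{basic}. The topology generated by the sets $[s]$, that is, the one
inherited from $\w^\w$, is denoted by $\rho$. Topological terms refer to
$\rho$ only when this is indicated.

\begin{lemma}\label{space}
The space $X$ has the following properties.
\begin{enumerate}
\item[(a)] If $x\in X_\alpha$ and $x(i)\geq l_\alpha(i)$ for all $i\geq n_0$,
then the sets $[x\uhr n,\alpha]$, $n\geq n_0$, form a decreasing local base at
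$x$. The topology of $X$ is finer than $\rho$, and $X$ is Hausdorff, first
countable, and zero-dimensional.
\item[(b)] $X$ is hereditarily Lindel\"of.
\item[(c)] Let $s\in\w^{<\w}$, and let $l,u\in\w^\w$ satisfy
$l(i)=l_\alpha(i)$ and $u(i)=u_\alpha(i)$ for almost all $i$. Then
\[
K(s,l,u)=\{x\in\w^\w:s\subset x,\ l(i)\leq x(i)\leq u(i)\text{ for }i\geq|s|\}
\]
is a compact subspace of $X_\alpha$. Hence $X_\alpha$ is $\sigma$-compact.
\item[(d)] There is a continuous map of $X$ onto $\w^\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets in question contain $x$ and decrease. Suppose that
$x\in[s,\beta]$. Then $l_\beta\leq^*x\leq^*u_\alpha$, so $\beta\leq\alpha$ and
$l_\beta\leq^*l_\alpha$ by (S1). If $n\geq\max\{n_0,|s|\}$ and
$l_\beta(i)\leq l_\alpha(i)$ for all $i\geq n$, then
$[x\uhr n,\alpha]\subset[s,\beta]$. This proves the first assertion. It
follows that the basic sets form a base and that every $[s]$ is open. Basic
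sets are $\rho$-closed, and hence clopen.

(b) It is enough to show that for every $s\in\w^{<\w}$ and $A\subset\bb$ the
family $\{[s,\alpha]:\alpha\in A\}$ has a countable subfamily with the same
union. Let $A_0$ consist of those $\beta\in A$ for which there is no
$\alpha\in A\cap\beta$ with $l_\alpha\leq l_\beta$. This set is countable by
(S3). Given $\beta\in A$, let $\alpha$ be the least element of $A$ with
$l_\alpha\leq l_\beta$. Then $\alpha\in A_0$ and $[s,\beta]\subset[s,\alpha]$.

(c) The set $K=K(s,l,u)$ is a $\rho$-compact subset of $X_\alpha$. For
$x\in K$ and all sufficiently large $n$ we have
$K\cap[x\uhr n,\alpha]=K\cap[x\uhr n]$, so the two topologies agree on $K$ by
(a). Finally, $X_\alpha=\bigcup_{s\in\w^{<\w}}K(s,l_\alpha,u_\alpha)$.

(d) Let $\varphi:\w\to\w$ take every value infinitely often. The map
$x\mapsto\varphi\circ x$ is $\rho$-continuous, and hence continuous. Given
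$y\in\w^\w$, choose $g\in\w^\w$ such that for each $v\in\w$ the function
$\varphi$ takes all the values $y(0),\ldots,y(v)$ on the interval $[v,g(v)]$.
By (S2) there is $\alpha$ such that $g(l_\alpha(i))<u_\alpha(i)$ for almost
all $i$. Since $l_\alpha(i)\geq i$, we can pick $x(i)\in\varphi^{-1}(y(i))$
for every $i$ so that $l_\alpha(i)\leq x(i)\leq u_\alpha(i)$ for almost all
$i$. Then $x\in X_\alpha$ and $\varphi\circ x=y$.
\end{proof}

It remains to prove total paracompactness. From now on $\B$ is a fixed but
arbitrary open base of $X$. For $t\in\w^{<\w}$ and $H:\w^{<\w}\to\w$ put
\[
E(t,H)=\{x\in[t]:x(i)\geq H(x\uhr i)\text{ for all }i\geq|t|\}.
\]

\begin{definition}
A set $O\subset X$ is \emph{tame} if it is open and $\rho$-closed. An open set
$W\subset X$ \emph{captures} a set $T\subset\w^{<\w}$ if there are a family
$\V\subset\B$ which is locally finite in $X$, a tame set $O$, and a function
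$H:\w^{<\w}\to\w$ such that
\[
\bigcup_{t\in T}E(t,H)\subset O\subset\bigcup\V\subset W .
\]
\end{definition}

Basic sets are tame, and so is the union of any $\rho$-locally finite family
of tame sets.

Most of the work is done in the next lemma. Its division of finite sequences
into good and bad ones is of the kind used in the rank analysis of Hechler
forcing \cite{BauDor85} and in the study of strongly dominating sets
\cite{GRSS95}.

\begin{lemma}\label{key}
For every $s\in\w^{<\w}$ the set $[s]$ captures $\{s\}$.
\end{lemma}

\begin{proof}
Let $m=|s|$. We write each strictly increasing sequence of natural numbers of
finite even length in the form
$\sigma=\la a_m,b_m,\ldots,a_{n-1},b_{n-1}\ra$, where $n\geq m$, and set
\begin{align*}
T_\sigma&=\{t\in\w^n:s\subset t,\ a_i\leq t(i)\leq b_i\text{ for }m\leq i<n\},\\
W_\sigma&=\{x\in[s]:x(i)\geq a_i\text{ for }m\leq i<n\}.
\end{align*}
Call $\sigma$ \emph{good} if $W_\sigma$ captures $T_\sigma$, and \emph{bad}
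otherwise. Since $T_\emptyset=\{s\}$ and $W_\emptyset=[s]$, we have to show
that the empty sequence is good.

\begin{claim}
For every bad $\sigma$ there is a number $c(\sigma)$, greater than all terms
of $\sigma$, such that for each $a\geq c(\sigma)$ the sequence
$\sigma\conc\la a,b\ra$ is bad for almost all $b>a$.
\end{claim}

Suppose that the claim fails for $\sigma=\la a_m,\ldots,b_{n-1}\ra$. Then
there are numbers $p_0<p_1<\cdots$, all greater than the terms of $\sigma$,
such that for each $k$ the sequence $\sigma\conc\la p_k,b\ra$ is good for
infinitely many $b$. Choose $q_k\geq p_{k+1}$ for which
$\tau_k=\sigma\conc\la p_k,q_k\ra$ is good, as witnessed by $\V_k$, $O_k$, and
$H_k$.

Since $W_{\tau_k}\subset\{x\in X:x(n)\geq p_k\}$, for each $x\in X$ the set
$[x\uhr(n+1)]$ meets $W_{\tau_k}$ for only finitely many $k$. Therefore
$\V=\bigcup_k\V_k$ is locally finite and $O=\bigcup_kO_k$ is tame. Clearly
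$O\subset\bigcup\V\subset W_\sigma$. Define
\[
H(t)=\begin{cases}
H_k(t)&\text{if }|t|>n\text{ and }p_k\leq t(n)<p_{k+1},\\
p_0&\text{if }|t|\leq n\text{ or }t(n)<p_0.
\end{cases}
\]
Let $t\in T_\sigma$ and $x\in E(t,H)$. Then $x(n)\geq H(t)=p_0$, so
$p_k\leq x(n)<p_{k+1}\leq q_k$ for some $k$. Consequently $t'=x\uhr(n+1)$
belongs to $T_{\tau_k}$, and $x\in E(t',H_k)\subset O_k\subset O$. Thus $\V$,
$O$, and $H$ witness that $\sigma$ is good. This contradiction proves the
claim.

Assume now that the empty sequence is bad. For each $v\in\w$ there are only
finitely many strictly increasing sequences with all terms at most $v$. Hence
we can choose $g(v)\geq v$ such that for every bad $\sigma$ with all terms at
most $v$ the following hold:
\begin{enumerate}
\item[(i)] $c(\sigma)\leq g(v)$;
\item[(ii)] if $v\geq c(\sigma)$, then $\sigma\conc\la v,b\ra$ is bad for all
$b>g(v)$.
\end{enumerate}
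Suppose that $l,u\in\w^\w$ satisfy, for all $i\geq m$,
\begin{equation}\label{fast}
l(m)>g(0),\qquad u(i)>g(l(i)),\qquad l(i+1)>g(u(i)).
\end{equation}
Then all the sequences
\[
\sigma_n=\la l(m),u(m),\ldots,l(n-1),u(n-1)\ra,\qquad n\geq m,
\]
are strictly increasing and bad. Indeed, $\sigma_m$ is empty. If $\sigma_n$ is
bad, then $l(n)>c(\sigma_n)$ by (i), applied to $v=u(n-1)$, or to $v=0$ when
$n=m$. Hence $\sigma_{n+1}$ is bad by (ii), applied to $v=l(n)$.

We need a solution of \eqref{fast} to which Lemma~\ref{space}(c) applies. Let
$l',u'$ be any solution. By (S2), applied to $g$ and to $l'$, there are
$\alpha<\bb$ and $n_0>m$ such that for all $i\geq n_0$ we have
\[
l_\alpha(i)>l'(i),\qquad u_\alpha(i)>g(l_\alpha(i)),\qquad
l_\alpha(i+1)>g(u_\alpha(i)).
\]
Let $l$ and $u$ agree with $l'$ and $u'$ below $n_0$, and with $l_\alpha$ and
$u_\alpha$ from $n_0$ on. As $l(n_0)>l'(n_0)>g(u(n_0-1))$, the pair $l,u$
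satisfies \eqref{fast}. So the corresponding sequences $\sigma_n$ are all bad.

By Lemma~\ref{space}(c) the set $K=K(s,l,u)$ is compact. It is contained in
\[
W=\{x\in[s]:x(i)\geq l(i)\text{ for all }i\geq m\}.
\]
The set $W$ is open, because $x\in[x\uhr n_0,\alpha]\subset W$ for all
$x\in W$. Hence there is a finite $\V\subset\B$ with
$K\subset\bigcup\V\subset W$. By Lemma~\ref{space}(a) the sets
\[
\Big\{x\in K:[x\uhr n,\alpha]\subset\bigcup\V\Big\},\qquad n\geq n_0,
\]
form an increasing cover of $K$, and they are relatively open in $K$. Fix
$n\geq n_0$ for which this set is all of $K$. Since
$\{x\uhr n:x\in K\}$ is the finite set $T_{\sigma_n}$, the union
$O=\bigcup\{[t,\alpha]:t\in T_{\sigma_n}\}$ is tame, and
\[
O\subset\bigcup\V\subset W\subset W_{\sigma_n}.
\]
Moreover, $[t,\alpha]=E(t,H)$ for the function $H$ given by
$H(r)=l_\alpha(|r|)$. Thus $\sigma_n$ is good, a contradiction.
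\end{proof}

The sets provided by Lemma~\ref{key} take care of all $X_\alpha$ with large
$\alpha$. What remains is a union of fewer than $\bb$ compact sets, to which
the usual bounding argument applies.

\begin{lemma}\label{eventually}
There are tame sets $O_s$ and locally finite families $\V_s\subset\B$, for
$s\in\w^{<\w}$, such that $O_s\subset\bigcup\V_s\subset[s]$ for all $s$, and
every $x\in X$ belongs to $O_{x\uhr n}$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $\V'_s$, $O'_s$, and $H_s$ witness that $[s]$ captures $\{s\}$. Put
$H(t)=\max\{H_{t\uhr n}(t):n\leq|t|\}$. Then
$E(s,H)\subset E(s,H_s)\subset O'_s$ for all $s$. Define
\[
g(v)=\max\{H(t):|t|\leq v+1\text{ and }t(j)\leq v\text{ for all }j<|t|\},
\]
and let $\delta<\bb$ be given by (S2) for this $g$.

Suppose that $x\in X_\alpha$ with $\alpha\geq\delta$. The function $u_\alpha$
is strictly increasing and $x\leq^*u_\alpha$. Hence for almost all $i$ the
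numbers $i,x(0),\ldots,x(i)$ are at most $u_\alpha(i)$, and
\[
H(x\uhr(i+1))\leq g(u_\alpha(i))<l_\alpha(i+1)\leq x(i+1).
\]
It follows that $x\in E(x\uhr n,H)\subset O'_{x\uhr n}$ for almost all $n$.

By Lemma~\ref{space}(c) we have $\bigcup_{\alpha<\delta}X_\alpha=\bigcup\K$
for a family $\K$ of fewer than $\bb$ compact sets. Each $[s]$ is open and, by
Lemma~\ref{space}(b), Lindel\"of. So we can write
$[s]=\bigcup_{k\in\w}U^s_k$, where $U^s_k$ is basic and
$U^s_k\subset B^s_k\subset[s]$ for some $B^s_k\in\B$. For $K\in\K$ the set
$K\cap[s]$ is compact, and hence there is $r_K(s)\in\w$ with
$K\cap[s]\subset\bigcup_{k\leq r_K(s)}U^s_k$. Since $|\K|<\bb$, there is
$r:\w^{<\w}\to\w$ such that for each $K\in\K$ we have $r_K(s)\leq r(s)$ for
almost all $s$. Set
\[
O_s=O'_s\cup\bigcup_{k\leq r(s)}U^s_k,\qquad
\V_s=\V'_s\cup\{B^s_k:k\leq r(s)\}.
\]
Then $O_s$ is tame, $\V_s$ is locally finite, and
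$O_s\subset\bigcup\V_s\subset[s]$. If $x\in K\in\K$, then $x\in O_{x\uhr n}$
whenever $r_K(x\uhr n)\leq r(x\uhr n)$, which is the case for almost all $n$.
All other points of $X$ were treated in the previous paragraph.
\end{proof}

\begin{proposition}\label{tp}
The base $\B$ contains a locally finite cover of $X$.
\end{proposition}

\begin{proof}
Let $O_s$ and $\V_s$ be as in Lemma~\ref{eventually}. Define
$S\subset\w^{<\w}$ by recursion on the length of sequences, putting $t$ into
$S$ if and only if $[t]\cap O_s=\emptyset$ for every proper initial segment
$s$ of $t$ which belongs to $S$. We shall show that
$\V=\bigcup_{s\in S}\V_s$ is a locally finite cover of $X$.

First we check that $X=\bigcup_{s\in S}O_s$. Suppose that $x\in X$ is not in
this union. Since $x\in O_{x\uhr n}$ for almost all $n$, the set $F$ of those
initial segments of $x$ which belong to $S$ is finite. The set
$\bigcup_{s\in F}O_s$ is $\rho$-closed and does not contain $x$, so it is
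disjoint from $[x\uhr n]$ for all sufficiently large $n$. For all such $n$ we
have $x\uhr n\in S$, which contradicts the finiteness of $F$. Since
$O_s\subset\bigcup\V_s$, it follows that $\V$ covers $X$.

Now let $x\in X$, and pick $s\in S$ with $x\in O_s$. Suppose that $t\in S$ and
that some member of $\V_t$ meets $O_s$. Then $[t]\cap O_s\neq\emptyset$. As
$O_s\subset[s]$, the sequences $s$ and $t$ are comparable, and by the
definition of $S$ the sequence $t$ is not a proper extension of $s$. Hence
every member of $\V$ which meets the open neighborhood $O_s$ of $x$ belongs to
$\bigcup_{n\leq|s|}\V_{s\uhr n}$. The latter family is locally finite, and
therefore $\V$ is locally finite at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tod} we may assume that there is a Suslin scale. The space $X$
constructed above is zero-dimensional, first countable, and hereditarily
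Lindel\"of, and it maps continuously onto $\w^\w$, by Lemma~\ref{space}. Since
$\w^\w$ is not Menger, neither is $X$. The base $\B$ in Proposition~\ref{tp}
was arbitrary, so $X$ is totally paracompact.
\end{proof}

\section{Proof of Corollary~\ref{indep}}\label{sec:indep}

We use the following form of the Hechler poset $\mathbb D$. Its conditions are
the pairs $\la n,f\ra$, where $n\in\w$ and $f\in\w^\w$ is strictly increasing,
and $\la n',f'\ra$ extends $\la n,f\ra$ if $n'\geq n$, $f'\geq f$, and
$f'\uhr n=f\uhr n$. The sequence $f\uhr n$ is the \emph{stem} of the
condition. Conditions with a given stem form a centered set. The generic
function $h$ is strictly increasing and dominates all ground model functions,
and $\la n,f\ra$ forces that $h\geq f$ and $h\uhr n=f\uhr n$. The next lemma
is a routine $\Delta$-system argument.

\begin{lemma}\label{hechler}
Let $\kappa$ be an uncountable regular cardinal, and let $\mathbb P_\kappa$ be
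a finite support iteration of $\sigma$-centered posets
$\dot{\mathbb Q}_\alpha$, $\alpha<\kappa$. Suppose that
$\dot{\mathbb Q}_\alpha$ is a name for $\mathbb D$ for all $\alpha$ in an
unbounded set $C\subset\kappa$. Then $\mathbb P_\kappa$ forces that the generic
functions $h_\alpha$, $\alpha\in C$, form a Suslin scale.
\end{lemma}

\begin{proof}
Every real of the extension appears at some stage before $\kappa$. Hence
$\bb=\dd=\kappa$ there, and the functions $h_\alpha$, listed in increasing
order of indices, form a scale.

For each $\gamma<\kappa$ fix a name $\dot c_\gamma$ for a map
$\dot{\mathbb Q}_\gamma\to\w^{<\w}$ with centered fibers. For $\gamma\in C$
let this map assign to each condition its stem. We view elements of
$\mathbb P_\kappa$ as finite partial functions, and call $p$
\emph{determined} if $p\uhr\gamma$ decides $\dot c_\gamma(p(\gamma))$ for all
$\gamma\in\dom(p)$. By induction on the length of the iteration, the
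determined conditions are dense.

Suppose that $p$ forces $\dot A$ to be an uncountable subset of $C$. Then
there are an uncountable $I\subset C$ and determined extensions $p_\alpha$ of
$p$, $\alpha\in I$, such that $\alpha\in\dom(p_\alpha)$ and
$p_\alpha\Vdash\alpha\in\dot A$. Shrinking $I$, we may assume that the sets
$\dom(p_\alpha)$ form a $\Delta$-system whose root $R$ is disjoint from $I$,
that for $\gamma\in R$ the value decided for $\dot c_\gamma(p_\alpha(\gamma))$
does not depend on $\alpha$, and that the stem decided for $p_\alpha(\alpha)$
is always the same sequence $s$.

Take $\alpha<\beta$ in $I$. Define a common extension $q$ of $p_\alpha$ and
$p_\beta$ by recursion on $\gamma\in\dom(p_\alpha)\cup\dom(p_\beta)$. If
$\gamma\notin R$, copy the only available value. If $\gamma\in R$, then
$q\uhr\gamma$ forces that $p_\alpha(\gamma)$ and $p_\beta(\gamma)$ are
compatible, and we let $q(\gamma)$ be a name for a common extension. Now
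$q\uhr\beta$ forces that $q(\beta)$ has the form $\la|s|,\dot f\ra$ and that
both $\dot f$ and $\dot h_\alpha$ extend $s$. Replacing $\dot f$ by
$\max\{\dot f,\dot h_\alpha\}$, we obtain an extension of $q$ which forces
that $\alpha,\beta\in\dot A$ and $\dot h_\alpha\leq\dot h_\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{indep}]
Szentmikl\'ossy \cite{Sze80} proved that under $\mathrm{MA}(\w_1)$ every
regular, first countable, hereditarily Lindel\"of space is separable, see also
\cite{AbrTod84}. Totally paracompact spaces are paracompact, and hence
regular, and separable totally paracompact spaces are Menger by
\cite[Theorem~2.1]{BGS26}. Thus the assertion holds under $\mathrm{MA}(\w_1)$.
By Theorem~\ref{main} it fails if $\dd=\w_1$.

Finally, assume GCH and let $\kappa$ be an uncountable regular cardinal.
Martin's Axiom for $\sigma$-centered posets together with $2^\w=\kappa$ is
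forced by the usual finite support iteration of $\sigma$-centered posets of
length $\kappa$, and we may use $\mathbb D$ at unboundedly many of its stages.
By Lemma~\ref{hechler} and Theorem~\ref{main} the assertion fails in the
resulting model.
\end{proof}

\end{document}
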